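\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb C}
\def\e{\text{\rm e}}
\def\eps{\varepsilon}
\def\pr{\noindent{\it Proof. }}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}

\begin{document}

\title{A uniqueness problem for entire functions and their derivatives of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\ge1$, $b\neq0$ and $a\neq b$. We list all entire functions $f$ for which $f=a$ implies $f^{(k)}=a$, with at least the same multiplicity, and $f^{(k)}=b$ implies $f=b$. This extends a theorem of Sauer and Schweizer to every $k$, without the hypothesis of Xu, Majumder and Mahato that all $a$-points have multiplicity at least $k$. No further transcendental solutions arise if finitely many poles and finitely many exceptions to both implications are allowed.
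\end{abstract}

\section{Introduction}

For meromorphic functions $f$, $h$ and a value $a\in\C$ we write $f=a\Rightarrow h=a$ if every zero of $f-a$ is a zero of $h-a$. We write $f=a\mapsto h=a$ if, moreover, $h-a$ vanishes there to at least the same order as $f-a$; this includes the case $h\equiv a$. The two conditions coincide if the $a$-points of $f$ are simple. In particular they coincide for $h=f'$ and $a\neq0$. If $f=a\Leftrightarrow h=a$, then $f$ and $h$ share the value $a$.

Mues and Steinmetz \cite{MuSt} showed that a nonconstant entire function sharing two finite values with $f'$ equals $f'$, and Li and Yang \cite{LiYa} showed the same for $f^{(k)}$. For $k=1$ and nonzero values, L\"u, Xu and Yi \cite{LuXuYi} dispensed with one of the four implications and asked what happens if a second one is dropped. Sauer and Schweizer gave the answer.

\medskip\noindent
{\bf Theorem A.} \cite[Theorem 1.1]{SaSch} {\it
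Let $a\ne b$ be nonzero. A nonconstant entire function with $f=a\Rightarrow f'=a$ and $f'=b\Rightarrow f=b$ has one of the forms
$$az+C,\qquad C\e^z,\qquad a+C\e^{bz/(b-a)},\qquad a+6aC\e^{z/6}(C\e^{z/6}-1),$$
the last of which occurs only for $a=-8b$.}

\medskip
For higher derivatives the strongest result we know of is due to Xu, Majumder and Mahato. It concerns the condition
\begin{equation}
f=a\mapsto f^{(k)}=a\qquad\text{and}\qquad f^{(k)}=b\Rightarrow f=b. \tag{P}
\end{equation}

\noindent
{\bf Theorem B.} \cite[Theorem 1.3]{XuMaMa} {\it
Let $k\ge2$ and let $a\neq b$ be nonzero. Suppose that a nonconstant entire function $f$ satisfies {\rm (P)} and that all zeros of $f-a$ have multiplicity at least $k$. Then $f=a+a(z-z_0)^k/k!$, or $f=a+C\e^{\lambda z}$ with $\lambda^k=b/(b-a)$, or $k=2$ and $f=c_0\e^z+c_1\e^{-z}$ with $4c_0c_1=a^2$.}

\medskip
The additional hypothesis in Theorem B makes the translates of $f$ a normal family. It is a severe restriction, since it rules out every function with a simple $a$-point. We remove it and also admit $a=0$. It turns out that the last function in Theorem A has a counterpart for each $k$.

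\begin{theo}\label{main} {\rm (Main Theorem)}\\
Let $k\ge1$, and let $a,b\in\C$ with $b\neq0$ and $a\neq b$. A nonconstant entire function $f$ satisfies {\rm (P)} if and only if one of the following holds, where $C$ is a nonzero constant:
\begin{itemize}
\item[(i)] $f^{(k)}\equiv a$.
\item[(ii)] $f^{(k)}\equiv f$.
\item[(iii)] $f(z)=a+C\e^{\lambda z}$ with $\lambda^k=\frac{b}{b-a}$.
\item[(iv)] With $q=2^{k+1}-1$ we have $a=(1-q^2)b$ and
$$f(z)=a+qb\,C\e^{\lambda z}\bigl(q+1-C\e^{\lambda z}\bigr),\qquad (2\lambda)^k=\frac1q.$$
\end{itemize}
\end{theo}

For $k=1$ and $a\neq0$ this is Theorem A. For transcendental functions the hypotheses can be relaxed further, which strengthens Theorem A for $k=1$ as well.

\begin{theo}\label{finite}
Let $k,a,b$ be as in Theorem \ref{main}. Let $f$ be a transcendental meromorphic function in $\C$ with finitely many poles that satisfies {\rm (P)} outside a bounded set. Then $f$ is entire and of type (ii), (iii) or (iv).
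\end{theo}

The next statement is \cite[Theorem 1.1]{LuXuYi} when $k=1$ and $a\ne0$. Under the multiplicity hypothesis of Theorem B it is contained in \cite[Theorem 1.1]{XuMaMa}.

\begin{cor}\label{cor}
Let $k,a,b$ be as in Theorem \ref{main}. If a nonconstant entire function satisfies {\rm (P)} and $f^{(k)}=a\Rightarrow f=a$, then $f\equiv f^{(k)}$.
\end{cor}

One would like to replace $\mapsto$ by $\Rightarrow$ in (P). By Theorem \ref{finite} this is possible for transcendental $f$ with finitely many multiple $a$-points. In general the resulting statement is false for every $k\geq 2$, and for $k=2$ it is false for every pair $a,b$; see Section \ref{examples}. We do not determine all solutions of that weaker problem, nor the solutions of (P) with infinitely many poles.

The overall plan is that of \cite{SaSch}: an auxiliary function $g$, which goes back to \cite{LuXuYi}, is shown to be constant, then $f$ is shown to be a polynomial in $\e^{\lambda z}$, and finally its degree is bounded. Each step needs a different argument here. For instance, $f=\e^z+\e^{iz}$ satisfies (P) with $k=4$, but its translates are not a normal family. In Section \ref{normal} we therefore prove a normality criterion for $(f^{(k)}-a)/(f-a)$, valid wherever $g$ varies slowly. In Section \ref{growth} we deduce from it that $g$ is constant. Periodicity is obtained in Section \ref{period} from the behaviour of $f$ on a ray along which it tends to $a$. Sections \ref{poly} and \ref{exceptions} complete the proofs of Theorems \ref{main} and \ref{finite}.

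\section{A normality criterion}\label{normal}

We use the basic results of Nevanlinna theory as in \cite{GoOs}, and write $h^\#=|h'|/(1+|h|^2)$. We also need three known theorems.

\begin{itemize}
\item {\it Zalcman's lemma with an exponent} (Pang, Chen and Gu; see \cite{Za}). If a family of holomorphic functions is not normal at $z_0$ and $\alpha\ge0$, there are members $h_n$, points $z_n\to z_0$ and positive numbers $\rho_n\to0$ such that $\rho_n^\alpha h_n(z_n+\rho_n\zeta)$ converges locally uniformly to a nonconstant entire function with bounded spherical derivative.
\item {\it Clunie--Hayman} \cite{ClHa}. An entire function with bounded spherical derivative is of exponential type.
\item {\it Ngoan--Ostrovskii} (see \cite[Theorem 3.5.1]{ChYe}). If $h\not\equiv0$ is meromorphic of order at most one, then $m(r,h'/h)=o(\log r)$.
\end{itemize}

Condition (P) will lead to the system
\begin{equation}
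F^{(k)}=a+AF,\qquad (A-\tau)F^{(k+1)}=g\,(F^{(k)}-b) \tag{S}
\end{equation}
for functions $F,A,g$ and constants $a,b,\tau$. It is preserved when $F,A,g,\tau$ are replaced by
\begin{equation}\label{scale}
\rho^{-k}F(z_0+\rho\zeta),\quad \rho^kA(z_0+\rho\zeta),\quad \rho^{k+1}g(z_0+\rho\zeta),\quad \rho^k\tau .
\end{equation}

\begin{lemma}\label{identity}
Let $F,A,g$ be meromorphic in $\C$ and satisfy {\rm (S)} with arbitrary constants $a,b,\tau$. Suppose that $A\not\equiv0,\tau$ and $E:=F^{(k)}-b\not\equiv0$. Then
\begin{equation}\label{EF}
\frac{E'}{E}=\frac{g}{A-\tau},\qquad F=\frac{E+b-a}{A},
\end{equation}
and
\begin{equation}\label{EH}
E\,(H-1)=b-(b-a)\Bigl(\frac1A\Bigr)^{(k)},\quad\text{where}\quad
H=\sum_{i=0}^k\binom ki\frac{E^{(i)}}{E}\Bigl(\frac1A\Bigr)^{(k-i)}.
\end{equation}
If $(b-a)(1/A)^{(k)}\not\equiv b$, then $F$ is a rational function of $A$, $g$ and their derivatives.
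\end{lemma}

\pr Formula (\ref{EF}) restates (S). Differentiating its second equation $k$ times gives $E+b=EH+(b-a)(1/A)^{(k)}$, which is (\ref{EH}). For the last assertion note that $E^{(i)}/E$ is a polynomial in $E'/E$ and its derivatives, and solve (\ref{EH}) for $E$. $\square$

\begin{lemma}\label{limit}
Let $a\neq0$, and let $F_n$, $A_n$ be holomorphic on discs exhausting $\C$, with $F_n^{(k)}=a+A_nF_n$. Suppose that $A_n$ converges locally uniformly to an entire function $B$. Then, along a subsequence, there are positive numbers $\eps_n\to\eps\in[0,1]$ such that $\eps_nF_n$ converges locally uniformly to an entire function $Y\not\equiv0$ with
$$Y^{(k)}=\eps a+BY.$$
If $Y^{(k+1)}\equiv0$, then either $B\equiv0$ or both $B$ and $Y$ are constant.
\end{lemma}

\pr Put $\eps_n=(1+\max_{0\le i<k}|F_n^{(i)}(0)|)^{-1}$ and choose the subsequence so that $\eps_n$ and the initial values of $\eps_nF_n$ converge. Solutions of linear differential equations depend continuously on the coefficients and initial values, so $\eps_nF_n\to Y$. If $\eps=0$, one of the initial values of $Y$ has modulus $1$. If $\eps>0$, the equation for $Y$ is inhomogeneous. In both cases $Y\not\equiv0$. Finally, if $Y^{(k+1)}\equiv0$, then $Y$ is a polynomial and $BY$ is constant, which gives the last claim. $\square$

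\begin{theo}\label{normality}
Let $a\neq b$ be nonzero. Let ${\cal A}$ be the family of all holomorphic functions $A$ in the unit disc for which {\rm (S)} holds with some holomorphic $F$, some constant $|\tau|\le1$, and some zero-free holomorphic $g$ satisfying $|g'/g|\le1$. Then ${\cal A}$ is normal.
\end{theo}

\pr Suppose not. Apply Zalcman's lemma with $\alpha=k$ and rescale the other data by (\ref{scale}). We obtain solutions $F_n,A_n,g_n,\tau_n$ of (S) on discs exhausting $\C$ such that $\tau_n\to0$, $g_n'/g_n\to0$ and $A_n\to B$. Here $B$ is a nonconstant entire function, of exponential type by Clunie--Hayman. Take $Y$ and $\eps$ from Lemma \ref{limit}. Then $Y^{(k+1)}\not\equiv0$.

At a point where $BY^{(k+1)}(Y^{(k)}-\eps b)\neq0$, the second equation of (S) shows that $g_n$ has a finite limit $c\neq0$. Since $g_n'/g_n\to0$, we get $g_n\to c$ locally uniformly. Thus
$$Y^{(k)}=\eps a+BY,\qquad BY^{(k+1)}=c\,(Y^{(k)}-\eps b).$$

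If $\eps=0$, these equations give $Y^{(k+1)}=cY$. So $Y$ is of exponential type and $T(r,B)=m(r,Y^{(k)}/Y)=o(\log r)$, although $B$ is not constant.

If $\eps>0$, then $B$ has no zeros, since at a zero we would have $\eps a=Y^{(k)}=\eps b$. Hence $B=\beta\e^{\gamma\zeta}$ with $\beta\gamma\neq0$. By Lemma \ref{identity}, applied with the constants $\eps a,\eps b,0$, the function $Y$ is rational in $\e^{\gamma\zeta}$ and so has finite order. But $Y^{(k)}-\eps b$ has the logarithmic derivative $(c/\beta)\e^{-\gamma\zeta}$ and hence infinite order. This is again a contradiction. $\square$

\medskip
By Marty's criterion and (\ref{scale}) there is a constant $C_0=C_0(a,b,k)$ with the following property. Let $\sigma\ge1$, and let $F,A,g$ be holomorphic solutions of (S) with $\tau=1$ on the disc $D(z,1/\sigma)$, on which $g\ne0$ and $|g'/g|\le\sigma$. Then
\begin{equation}\label{marty}
|A'(z)|\le C_0\,\sigma^{1-k}\bigl(\sigma^{2k}+|A(z)|^2\bigr).
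\end{equation}

\section{The auxiliary function}\label{growth}

If a nonconstant polynomial $f$ satisfies (P), then $(f^{(k)}-a)/(f-a)$ is entire and vanishes at infinity, so we are in case (i). For both theorems it therefore suffices to study the following situation, which we assume up to the end of Section \ref{exceptions}:
\begin{quote}
{\it $f$ is a transcendental meromorphic function with finitely many poles, $f\not\equiv f^{(k)}$, and {\rm (P)} holds outside a bounded set.}
\end{quote}
We put
$$F=f-a,\qquad E=f^{(k)}-b,\qquad A=\frac{f^{(k)}-a}{f-a},\qquad
g=\frac{f^{(k+1)}(f^{(k)}-f)}{(f-a)(f^{(k)}-b)}.$$
Then (S) holds with $\tau=1$, and $A\not\equiv0,1$, $E\not\equiv0$, $g\not\equiv0$. By (P), $A$ has finitely many poles, and $A=1$ at all but finitely many zeros of $E$. So $g=(A-1)E'/E$ has finitely many poles too. If $f$ is entire and (P) holds everywhere, then $A$ and $g$ are entire.

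As in \cite{SaSch} and \cite{XuMaMa}, we express $g$ through logarithmic derivatives:
\begin{equation}\label{glog}
g=\frac{E'}{E}\Bigl(\frac{F^{(k)}}{F}-1\Bigr)-\frac ab\,\frac{F^{(k)}}{F}\Bigl(\frac{E'}{E}-\frac{F^{(k+1)}}{F^{(k)}}\Bigr).
\end{equation}
Write $T(r)=T(r,F)$. In this section $C$ denotes constants depending only on $f,a,b,k$. The two-radius form of the lemma on the logarithmic derivative gives, for large $r$ and $r<R\le r+1$,
\begin{equation}\label{two}
T(r,g)\le C\log\frac{R\,T(R)}{R-r},\qquad T(r,A)\le 2T(r)+C\log\frac{R\,T(R)}{R-r}.
\end{equation}
Its usual form gives $T(r,g)=o(T(r))$ outside a set of finite measure.

\begin{lemma}\label{Abig}
$F$ is a rational function of $A$, $g$ and their derivatives, and $T(r)\le C\,T(r,A)$ outside a set of finite measure. In particular $A$ is transcendental and $a\neq0$.
\end{lemma}

\pr Suppose that $(b-a)(1/A)^{(k)}\equiv b$. Then $1/A$ is a polynomial of degree $k$, and $H\equiv1$ by (\ref{EH}). The latter says that $y=E/A$ solves $y^{(k)}=Ay$. This equation has a regular singularity at infinity, so $y$ is rational. By (\ref{EF}) so is $F$, a contradiction.

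The first assertion now follows from Lemma \ref{identity}. It yields
$$T(r)\le C\bigl(T(r,A)+T(r,g)+\log r\bigr)\le C\,T(r,A)+o(T(r))$$
outside a set of finite measure. If $a=0$, then $A=F^{(k)}/F$, and we would have $T(r,A)=o(T(r))$ outside such a set. $\square$

\medskip
So (\ref{marty}) is available. It degenerates near the zeros of $g$, but these are too few to support rapid growth of $A$.

\begin{lemma}\label{order}
$f$ has finite order.
\end{lemma}

\pr Write $A=A_0+A_1$, where $A_0$ is entire and $A_1$ is rational with $A_1(\infty)=0$. Fix a large $r$ and $0<h\le1$, and put
$$M=C_1(r/h)^2\bigl(1+T(r+3h,g)\bigr),\qquad K=1+\max_{|z|\le r+3h}\log^+|A_0(z)|.$$
Let $s_1,\dots,s_N$ be the distinct points in $|z|<r+2h$ that are zeros or poles of $g$ or poles of $A$. They include the poles of $F$. If the constant $C_1$ is large enough, the first main theorem and the differentiated Poisson--Jensen formula give $N\le M$ and
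$$\Bigl|\frac{g'(z)}{g(z)}\Bigr|\le M+M\max_i\frac1{|z-s_i|}\qquad\text{for }|z|\le r+h$$
(the maximum is $0$ if $N=0$). We claim that
\begin{equation}\label{claim}
T(r,A)\le CM^5\sqrt K .
\end{equation}

Define the weight
$$\sigma(z)=3M\Bigl(1+\sum_i|z-s_i|^{-2k}\Bigr)^{1/(2k)}.$$
Let $|z|\le r$ and $z\neq s_i$ for all $i$. Then $1/\sigma(z)\le h$ and $1/\sigma(z)\le|z-s_i|/2$. On $D(z,1/\sigma(z))$ we therefore have $|g'/g|\le M+2M\max_i|z-s_i|^{-1}\le\sigma(z)$. Hence (\ref{marty}) holds with $\sigma=\sigma(z)$.

Consider the meromorphic vectors
$$V=(3M)^k\bigl(1,(z-s_1)^{-k},\dots,(z-s_N)^{-k}\bigr),\qquad \Psi=(A,V),$$
and the function $v=\log\|\Psi\|^2=\log(|A|^2+\sigma^{2k})\ge0$. We have $\|V\|=\sigma^k$ and $\|V'\|\le k\sigma^{k+1}$, so (\ref{marty}) gives
$$\|\Psi\wedge\Psi'\|\le|A'|\,\|V\|+|A|\,\|V'\|+\|V\|\,\|V'\|\le(C_0+2k)\,\sigma\|\Psi\|^2 .$$
For $|z|\le r$, away from the $s_i$, it follows that
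\begin{equation}\label{laplace}
\Delta v=\frac{4\|\Psi\wedge\Psi'\|^2}{\|\Psi\|^4}\le C\sigma^2\le CM^2\Bigl(1+\sum_i|z-s_i|^{-2}\Bigr).
\end{equation}

As a distribution on $\C$ we have $\frac1{2\pi}\Delta v=\mu-\nu$. Here $\mu\ge0$ has a smooth density, and $\nu\ge0$ consists of point masses at the $s_i$, of total mass at most $CM$. Let $J(w,\rho)$ be the mean of $v$ on the circle $|z-w|=\rho$. Jensen's formula reads
\begin{equation}\label{jensen}
J(w,\rho_2)-J(w,\rho_1)=\int_{\rho_1}^{\rho_2}(\mu-\nu)\bigl(D(w,\rho)\bigr)\,\frac{d\rho}{\rho}.
\end{equation}
Moreover
$$v\le2\log^+|A_0|+CM+C\sum_i\log^+\frac1{|z-s_i|},$$
and on a circle of radius $\rho\le1$ each term of the sum has mean at most $\log(3/\rho)$. Hence $J(s_i,h)\le2K+CM^2$ and $J(0,1)\le CM$.

Put $\delta=h\e^{-\sqrt K}$. From (\ref{jensen}) and $v\ge0$ we get
$$\mu\bigl(D(s_i,\delta)\bigr)\le\frac{J(s_i,h)}{\sqrt K}+CM\le CM^2\sqrt K.$$
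By (\ref{laplace}), the part of $D(0,r)$ outside these $N$ discs has $\mu$-measure at most
$$CM^2\bigl(r^2+N\log(4r/\delta)\bigr)\le CM^4\sqrt K.$$
So $\mu(D(0,r))\le CM^4\sqrt K$, and (\ref{jensen}) gives
$$T(r,A)\le J(0,r)+C\log r\le CM+CM^4\sqrt K\log r.$$
This proves (\ref{claim}).

Now choose $h=1/(5\log^2T(r))$. By the Borel--Nevanlinna growth lemma applied to $\log T$, we have $T(r+5h)\le\e\,T(r)$ outside a set of finite measure. For these $r$, (\ref{two}) yields
$$M\le Cr^3\log^5T(r),\qquad K\le C\,\frac rh\,T(r+4h,A_0)\le Cr\,T(r)\log^2T(r).$$
Together with (\ref{claim}) and Lemma \ref{Abig} this gives
$$T(r)\le Cr^{16}\,T(r)^{1/2}\log^{26}T(r).$$
So $T(r)\le r^{33}$ outside a set of finite measure. Since $T$ is increasing, the order is finite. $\square$

\begin{theo}\label{gconst}
$A^\#$ is bounded, $T(r,f)=O(r)$, and $g$ is a rational function with a finite value $c$ at infinity. If $f$ is entire and {\rm (P)} holds everywhere, then $g\equiv c\neq0$.
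\end{theo}

\pr By Lemma \ref{order} and (\ref{two}), $T(r,g)=O(\log r)$, so $g$ is rational. For large $|z|$ we can therefore use (\ref{marty}) with $\sigma=1$. Thus $A^\#$ is bounded, and so is $A_0^\#$. By Clunie--Hayman $A_0$ is of exponential type, and Lemma \ref{Abig} gives $T(r,f)=O(r)$. Now (\ref{glog}) and Ngoan--Ostrovskii give $m(r,g)=o(\log r)$, so $g$ has no pole at infinity. The last assertion follows because in that case $g$ is entire and $g\not\equiv0$. $\square$

\section{Periodicity}\label{period}

In this section and the next, $f$ is entire and (P) holds everywhere. So $g\equiv c\neq0$.

\begin{lemma}\label{tract}
If $A(z_n)\to\infty$, there are a subsequence and a number $\lambda$ with
\begin{equation}\label{root}
\lambda^{k+1}=bc/a
\end{equation}
such that at the points $z_n+\zeta$, locally uniformly in $\zeta\in\C$,
$$AF\to-a,\qquad F'/F\to\lambda,\qquad A'/A\to-\lambda.$$
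\end{lemma}

\pr All limits refer to the points $z_n+\zeta$ and are locally uniform. As $A$ is entire and $A^\#$ is bounded, $A\to\infty$. So $1/A$ and $E'/E=c/(A-1)$ tend to $0$, together with all their derivatives. Hence $H\to0$, and (\ref{EH}) gives $E\to-b$. Therefore $AF=E+b-a\to-a$, $F\to0$, and
$$\frac{F^{(k+1)}}{F}=\frac{cE}{AF-F}\to\frac{bc}{a}.$$
Along a subsequence, $F(z_n+\zeta)/\max_{0\le i\le k}|F^{(i)}(z_n)|$ thus converges to a solution $y\not\equiv0$ of $y^{(k+1)}=(bc/a)y$. Since $AF\to-a\neq0$, Hurwitz's theorem shows that $y$ has no zeros. Being of exponential type, $y$ is a multiple of $\e^{\lambda\zeta}$, where $\lambda$ satisfies (\ref{root}). This gives the second limit, and the third follows from the first two. $\square$

\begin{theo}\label{periodic}
There is a solution $\lambda$ of {\rm (\ref{root})} such that $F(z)=P(\e^{\lambda z})$, where $P$ is a polynomial with a simple zero at $0$.
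\end{theo}

\pr We first find a ray on which $F$ decays. Choose $0<\eta\le\frac12|bc/a|^{1/(k+1)}$ so that the discs of radius $\eta$ about the solutions of (\ref{root}) are disjoint. By Lemma \ref{tract} there is $L>0$ such that $-A'/A$ lies in one of these discs whenever $|A|\ge L$. Take $z_0$ with $|A(z_0)|>L$, let $\lambda$ be the centre of the corresponding disc, and put $z(x)=z_0-x/\lambda$ for $x\ge0$. As long as $|A(z(x))|\ge L$, the disc cannot change, and
$$\frac{d}{dx}\log|A(z(x))|={\rm Re}\Bigl(-\frac{A'}{\lambda A}\Bigr)\ge\frac12 .$$
Hence $|A(z(x))|\ge L\e^{x/2}$ for all $x\ge0$. Lemma \ref{tract} now shows that, as $x\to\infty$,
\begin{equation}\label{asym}
F(z(x))=O(\e^{-x/2}),\qquad \frac{F(z(x)+\zeta)}{F(z(x))}\to\e^{\lambda\zeta}\quad\text{locally uniformly.}
\end{equation}

By (S) and (\ref{root}),
$$F^{(k+1)}=\frac{cF\,(F^{(k)}-b)}{F^{(k)}-a-F}=\lambda^{k+1}F+Q(F,F^{(k)}),$$
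where $Q$ is holomorphic near $(0,0)$ and vanishes there to order at least two. Consider the vectors
$$U(x)=\bigl(\lambda^{-j}F^{(j)}(z(x))\bigr)_{j=0}^k,\qquad
\widetilde U(x)=\bigl(\lambda^{-j}F^{(j)}(z(x)+2\pi i/\lambda)\bigr)_{j=0}^k .$$
By (\ref{asym}), both have the form $F(z(x))\bigl((1,\dots,1)+o(1)\bigr)$. For large $x$ both solve
\begin{equation}\label{system}
U'=-\Pi U+G(U),
\end{equation}
where $\Pi$ permutes the coordinates cyclically, and $G$ is holomorphic near $0$ with $G(U)=O(\|U\|^2)$.

The sum $u$ of the coordinates of $U$ satisfies $u\sim(k+1)F(z(x))$ and $u'=-u+O(\|U\|^2)$. So $u'/u=-1+O(\e^{-x/2})$, and therefore
\begin{equation}\label{exact}
\e^xF(z(x))\ \text{ has a finite nonzero limit as }x\to\infty.
\end{equation}
Consequently $Z=\widetilde U-U$ satisfies $\|Z(x)\|=o(\e^{-x})$. On the other hand $\Pi$ is unitary, so (\ref{system}) gives $\|Z'\|\le(1+O(\e^{-x}))\|Z\|$. By Gronwall's inequality, for every large $x_0$ and all $x>x_0$,
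$$\|Z(x_0)\|\le O(1)\,\e^{x-x_0}\|Z(x)\|.$$
Letting $x\to\infty$ we get $Z(x_0)=0$. By the identity theorem $F$ has the period $2\pi i/\lambda$.

Thus $F(z)=P(\e^{\lambda z})$ with $P$ holomorphic in $\C\setminus\{0\}$. Every $t\neq0$ equals $\e^{\lambda z}$ for some $z$ with $|\lambda z|\le|\log|t||+\pi$. As $F$ is of exponential type, $P$ has at most poles at $0$ and $\infty$. By (\ref{exact}) it has a simple zero at $0$. $\square$

\section{Polynomials in $\exp(\lambda z)$}\label{poly}

\noindent{\it Proof of Theorem \ref{main}.} By Theorem \ref{periodic} we can write
$$F=\sum_{j=1}^dc_jt^j,\qquad F^{(k)}=\sum_{j=1}^d(j\lambda)^kc_jt^j,\qquad c_1c_d\neq0,$$
where $t=C\e^{\lambda z}$ and $C\neq0$ is at our disposal. As a rational function of $t$, $A=(F^{(k)}-a)/F$ has a simple pole at $0$, no pole in $\C\setminus\{0\}$, and a finite value at $\infty$. So
$$A=\alpha+\frac{\beta}{t},\qquad \alpha=(d\lambda)^k,\qquad \beta=-\frac a{c_1}\ne0.$$
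All roots of the polynomial $F^{(k)}-b$ in $t$ are nonzero, and by (P) they satisfy $A=1$. Hence they coincide. Choosing $C$ so that the root is $t=1$, we have
$$\alpha+\beta=1,\qquad F^{(k)}=b-b(1-t)^d,\qquad c_j=\frac{(-1)^{j+1}b}{(j\lambda)^k}\binom dj .$$
The coefficient of $t^j$ in $F^{(k)}-a=AF$ gives $(j\lambda)^kc_j=\alpha c_j+\beta c_{j+1}$, that is,
\begin{equation}\label{rec}
\frac{\beta}{\lambda^k}=\frac{d^k-j^k}{d-j}\cdot\frac{(j+1)^{k+1}}{j^k}\qquad(1\le j\le d-1).
\end{equation}
For $j=1$ the right side is an integer. For $j=d-1$ it equals
$$\frac{\bigl(d^k-(d-1)^k\bigr)\,d^{k+1}}{(d-1)^k},$$
and the numerator is congruent to $1$ modulo $d-1$. For $d\ge3$ this is not an integer. Hence $d\le2$.

If $d=1$, then $c_1=b/\lambda^k$ and $1=\alpha+\beta=\lambda^k(1-a/b)$. This is (iii).

If $d=2$, then $\alpha=(2\lambda)^k$, and (\ref{rec}) gives $\beta=(q-1)(2\lambda)^k$ with $q=2^{k+1}-1$. So $(2\lambda)^k=1/q$, $c_1=q(q+1)b$, $c_2=-qb$ and $a=-\beta c_1=(1-q^2)b$. This is (iv).

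Conversely, the functions (i), (ii) and (iii) clearly satisfy (P). In case (iv) we have $f^{(k)}=b-b(1-t)^2$ with $t=C\e^{\lambda z}$. The $a$-points of $f$ are simple and are given by $t=q+1$, where $f^{(k)}=(1-q^2)b=a$. The $b$-points of $f^{(k)}$ are given by $t=1$, where $f=a+q^2b=b$. $\square$

\medskip
\noindent{\it Proof of Corollary \ref{cor}.} The additional implication excludes (i). It excludes (iv), as one sees at $t=1-q$. It also excludes (iii) unless $a=0$, and then (iii) is contained in (ii). $\square$

\section{Finitely many exceptions}\label{exceptions}

We return to the general situation of Section \ref{growth}. Let $z_n\to\infty$ be such that $A(z_n)$ has a finite limit. By Theorem \ref{gconst} and Lemma \ref{limit}, along a subsequence $A(z_n+\zeta)\to B$ and $\eps_nF(z_n+\zeta)\to Y\not\equiv0$. Here $B$ is entire with bounded spherical derivative, and
\begin{equation}\label{lim}
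Y^{(k)}=\eps a+BY,\qquad (B-1)Y^{(k+1)}=c\,(Y^{(k)}-\eps b).
\end{equation}

\begin{lemma}\label{cnonzero}
$c\neq0$.
\end{lemma}

\pr Suppose $c=0$. If $B(0)\neq0,1$, then $Y^{(k+1)}\equiv0$ by (\ref{lim}). By Lemma \ref{limit}, $Y$ is then constant, and $\eps a=-BY\neq0$. This shows:
\begin{equation}\label{dagger}
\text{if }z_n\to\infty\text{ and }\lim A(z_n)\in\C\setminus\{0,1\},\text{ then }f^{(k)}(z_n)\to0.
\end{equation}

As $A$ is transcendental, there are $w_n\to\infty$ with $|A(w_n)|\le1$. The functions $A(w_nz)$ are not a normal family on $\frac12<|z|<2$. Otherwise $A$ would be uniformly bounded on infinitely many of the circles $|z|=|w_n|$, and hence bounded near infinity. By Zalcman's lemma with $\alpha=0$ there are $\xi_n\to\infty$ and $\rho_n=o(|\xi_n|)$ such that $A(\xi_n+\rho_n\zeta)$ tends to a nonconstant entire function.

By Picard's theorem this limit takes the value $0$ or $1$ at some point. Choose a disc about that point on whose boundary it omits both values. By (\ref{dagger}), $f^{(k)}(\xi_n+\rho_n\zeta)\to0$ uniformly on the boundary, and hence on the disc. By Hurwitz's theorem, for large $n$ the disc contains a point where $A(\xi_n+\rho_n\zeta)$ is $0$ or $1$. Since $g\neq0$ at the corresponding point, (S) shows that $f^{(k)}$ equals $a$ or $b$ there. This contradicts $ab\neq0$. $\square$

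\begin{lemma}\label{mult}
There is $d\in\{1,2\}$ such that $E/(A-1)^d$ has only finitely many zeros and poles.
\end{lemma}

\pr We have $E'/E=g/(A-1)$. So outside a bounded set $E$ and $A-1$ have the same zeros. They are simple for $A-1$ and have multiplicity $g/A'$ for $E$. Let $z_n\to\infty$ be any sequence of such zeros, and pass to the limit (\ref{lim}), with $B(0)=1$.

If $B\equiv1$, then $Y^{(k)}\equiv\eps b$ and $Y\equiv\eps(b-a)$, which forces $\eps=0$ and $Y\equiv0$. So $B$ is not constant, and $Y^{(k+1)}\not\equiv0$. If $\eps=0$, then (\ref{EH}), applied to (\ref{lim}), gives $H\equiv1$ for the function $H$ belonging to $Y$ and $B$. But $H\to0$ along any sequence on which $B\to\infty$, as in the proof of Lemma \ref{tract}. Hence $\eps>0$.

Now (\ref{lim}) shows that $f_0=a+Y/\eps$ is an entire solution of (P) whose functions $A$ and $g$ are $B$ and $c$. By Sections \ref{period} and \ref{poly} it is of type (iii) or (iv), with $\lambda^{k+1}=bc/a$. The zeros of $f_0^{(k)}-b$ have multiplicity $d=1$ or $d=2$, respectively. So along the subsequence $g(z_n)/A'(z_n)\to c/B'(0)=d$.

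It remains to see that $d$ does not depend on the sequence. Both types exist only if $a=(1-q^2)b$. In that case $|\lambda|^k=q^{-2}$ in (iii) and $|\lambda|^k=2^{-k}q^{-1}$ in (iv). These numbers differ, while $|\lambda|$ is determined by $c$. $\square$

\medskip
\noindent{\it Proof of Theorem \ref{finite}.} Put $W=A-1$. The function $E/W^d$ has finite order, so by Lemma \ref{mult} its logarithmic derivative is rational. Since $E'/E=g/W$, this means that
\begin{equation}\label{linear}
W'=pW+g/d
\end{equation}
with a rational function $p$. Hence the field $\C(z)(W)$ is closed under differentiation. By Lemma \ref{Abig} it contains $F$ and $E$.

As $W$ is transcendental over $\C(z)$, we can expand the elements of this field into formal Laurent series in $1/W$ with coefficients in $\C(z)$. By (\ref{linear}), differentiation does not lower their order. So $H$ and $(1/A)^{(k)}$ are $O(1/W)$, and (\ref{EH}) gives
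$$E=-b\Bigl(1+d\,\frac{w}{W}+\cdots\Bigr)$$
with a rational function $w$. The coefficient of $1/W$ in $E'/E=g/W$ yields $w'=pw+g/d$. Thus $w\not\equiv0$ and $(W-w)'=p(W-w)$. It follows that $E\,(1-w/W)^d$ has logarithmic derivative $0$, and the expansion shows that it equals $-b$.

Put $t=w/(w-W)$. This function is transcendental, and $t'/t=w'/w-p$ is rational. So $t$ has finitely many zeros and poles. We have $W=w-w/t$, and therefore
$$E=-b(1-t)^d,\qquad F=\frac{t\,\bigl(b-a-b(1-t)^d\bigr)}{(1+w)t-w}.$$
Suppose that $w\not\equiv-1$, and put $t_1=w/(1+w)$. By Picard's theorem $t/t_1$ takes the value $1$ infinitely often. Since $F$ has finitely many poles, the rational function $b-a-b(1-t_1)^d$ has infinitely many zeros and vanishes identically. Hence $t_1$ and $w$ are constant, and the denominator of $F$ divides the numerator.

So in any case $w$ is constant, and $F=P(t)$ for a polynomial $P$ with constant coefficients, $P(0)=0$ and $P'(0)=a/w$. Each quotient $(t^j)^{(k)}/t^j$ is a rational function of $z$. Comparing the coefficients of $t$ in $F^{(k)}=b-b(1-t)^d$ we obtain
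$$t^{(k)}=\frac{dbw}{a}\,t.$$
Thus $t$ is a linear combination of exponential functions. As it has only finitely many zeros, $t=C\e^{\lambda z}$. Hence $f$ is entire and periodic, so (P) holds everywhere and Theorem \ref{main} applies. $\square$

\section{Examples}\label{examples}

\begin{ex}\rm
Let $b\neq0$, $a=2^k(2-2^k)b$, $(2\lambda)^k=-1$ and $t=\e^{\lambda z}$. Then
$$f=a+b(t-2^k)^2\qquad\text{has}\qquad f^{(k)}=b-b(t-1)^2.$$
So $f=a\Rightarrow f^{(k)}=a$ and $f^{(k)}=b\Rightarrow f=b$. The $a$-points of $f$ are double, but they are simple $a$-points of $f^{(k)}$. Hence $f$ is not in the list of Theorem \ref{main}, and $\mapsto$ cannot be replaced by $\Rightarrow$. Here $a\neq0$ for $k\ge2$, and $a=0$ for $k=1$.
\end{ex}

\begin{ex}\rm
For $k=2$ the same happens for all $a\neq b$. Let $9\beta^2=16(b-a)$, and let $y$ be a nonconstant solution of $4y''+y=0$ with $4y'^2+y^2=\frac29(a+8b)$. Then
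$$f=a+(y-\beta)^2\qquad\text{has}\qquad f''=b-(y-\beta/4)^2 .$$
Again $f=a\Rightarrow f''=a$ and $f''=b\Rightarrow f=b$. But $(f''-a)/(f-a)=-(y+\beta/2)/(y-\beta)$ has poles, so $f$ is not in the list.
\end{ex}

\begin{ex}\rm
The remaining hypotheses are needed as well. For $b=0$ every function $a+\e^{\lambda z}$ with $\lambda\ne0$ satisfies (P). For $a=b$ every nonconstant solution of $f^{(k)}-a=\e^z(f-a)$ does. Finally, for $k=1$ and nonzero $a\neq b$, the nonconstant solutions of $f'=b+(f-b)^2/(a-b)$ satisfy (P) and have infinitely many poles.
\end{ex}

\end{document}
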